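\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amssymb,amsmath,amsthm,tcolorbox}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Exact Stieltjes Orders and Stieltjes Bases for Feynman Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A convergent scalar Feynman integral is known to be a Stieltjes function of its kinematic variables when its overall degree of convergence $\lambda$ is at most one. We go beyond this exponent condition in two ways. First, for Euclidean external momenta, we determine the exact Stieltjes order in any internal mass, at any loop order and in any dimension. It is the smallest degree of convergence among the subgraphs containing all lines of that mass. This gives a necessary and sufficient condition for the Stieltjes property, which is met by integrals with arbitrarily large $\lambda$. Second, we prove that Stieltjes bases of master integrals exist for every non-factorizable graph whose second Symanzik polynomial is positive inside the integration domain. Every integral of such a family, including divergent ones and those with numerators, is therefore a combination of Stieltjes functions with rational coefficient functions. This had previously been observed in examples. For factorizable graphs we show that no such basis is finite in even dimensions, and we construct one for positive values of the dimensional regulator. The latter construction also keeps the differential equations block-triangular.}

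\keywords{Feynman integrals, Stieltjes functions, master integrals, dimensional recurrence}

\begin{document}
\maketitle

%=====================================================================
\section{Introduction}
\label{sec:intro}
%=====================================================================

Positivity has recently become a tool for evaluating Feynman integrals. Integration-by-parts (IBP) reduction~\cite{CT,Laporta} leaves a finite number of master integrals, and inequalities can then take the place of boundary conditions in determining their values. This idea was introduced for positive integrands in ref.~\cite{Zeng}. It was developed further using complete monotonicity~\cite{HR,DHR} and, most recently, the Stieltjes property~\cite{DHR,SB}. Limitations of a related bootstrap in Feynman-parameter space are analyzed in ref.~\cite{Keren}.

A function on $(0,\infty)$ is a \emph{generalized Stieltjes function of order $\sigma>0$} if
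\begin{equation}
 f(x)=\int_{[0,\infty)}\frac{\dd\rho(u)}{(x+u)^{\sigma}}\,,\qquad \dd\rho\geq0\,.
 \label{eq:order}
\end{equation}
Ordinary Stieltjes functions have $\sigma=1$. The property becomes stronger as $\sigma$ decreases, and the smallest admissible value is called the \emph{exact order}~\cite{KP}.

Extending ref.~\cite{DHR}, Brochet et al.~\cite{SB} proved that a convergent scalar $L$-loop integral with propagator powers $a_e$ in $D$ dimensions has order $\lambda=\sum_ea_e-LD/2$ in each scalar product and in each squared mass, in the positive orthant of these variables. It is therefore a Stieltjes function if $0<\lambda\leq1$. This exponent condition is restrictive: it already excludes the four-dimensional box. Two questions arise. Is the condition necessary? And do the integrals that satisfy it span the master-integral space, as the bootstrap with a Stieltjes basis requires? The second statement was observed in all families examined in ref.~\cite{SB}, but it was not proved there.

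Our first result answers the first question for the mass variables at Euclidean external momenta. Let $S$ be the set of lines that carry a given mass. We show in Theorem~\ref{thm:order} that the exact order in the square of this mass is
\begin{equation}
 \sigma_S=\min_{\gamma\supseteq S}\Bigl(\,\sum_{e\in\gamma}a_e-\frac{L_\gamma D}{2}\Bigr)\,,
 \label{eq:sigmaS}
\end{equation}
where $\gamma$ runs over subgraphs and $L_\gamma$ is the loop number of $\gamma$. The exponent $\lambda$ is the term in which $\gamma$ is the whole graph. The Stieltjes property holds if and only if $\sigma_S\leq1$.

Our second result concerns all kinematic variables, including those of constrained configurations. For a non-factorizable graph, Theorem~\ref{thm:span} shows that the integer part of $\lambda$ can be prescribed freely in a spanning set of scalar integrals, while the convergence of all proper subgraphs is made as good as desired. The existence of Stieltjes bases, Theorem~\ref{thm:basis}, follows. Thus the convergence and exponent conditions of ref.~\cite{SB} both disappear once rational coefficient functions are allowed. Factorizable graphs behave differently, and we settle them in Theorem~\ref{thm:blocks}.

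The closest earlier result on bases is the construction of quasi-finite and finite master integrals by von Manteuffel, Panzer and Schabinger~\cite{MPS,MPS2}, which builds on Panzer's partial integrations~\cite{Panzer}. Those steps can raise $\lambda$, so they give generalized Stieltjes functions of uncontrolled order. We use a variant of the same partial integration. What is new is a rule for applying it, modeled on Blackwell's approachability argument~\cite{Blackwell}, after which $\lambda$ can be lowered again by an integer shift of the dimensional regulator.

Section~\ref{sec:order} derives the exact order and illustrates its range of validity. Section~\ref{sec:bases} constructs Stieltjes bases, and section~\ref{sec:summary} lists open questions. Standard facts on Stieltjes functions and on the master-integral space are recalled in appendices~\ref{app:stieltjes} and~\ref{app:space}.

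%=====================================================================
\section{Exact Stieltjes order from subgraph scaling}
\label{sec:order}
%=====================================================================

The representation of order $\lambda$ in ref.~\cite{SB} comes from integrating out the common scale of all Schwinger parameters. In this section we integrate out the scale of a subgraph instead. Section~\ref{sec:setup} fixes the notation, section~\ref{sec:upper} obtains one representation for each subgraph, and section~\ref{sec:lower} shows that the best of these is optimal.

\subsection{Parametric representation}
\label{sec:setup}

Let $G$ be a connected graph with $E$ internal lines, $L$ loops and $n$ external legs. As in ref.~\cite{SB}, we write $y_{ij}=-p_i\cdot p_j$ for $1\leq i,j\leq n-1$, with the mostly-minus metric. We say that the \emph{momenta are Euclidean} if the matrix $y$ is positive semidefinite, so that it is the Gram matrix of real vectors. This is more restrictive than lying in the \emph{Euclidean region}, where only $\cF\geq0$ is required.

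In terms of the Symanzik polynomials $\cU$ and $\cF$, the scalar integral is~\cite{Weinzierl}
\begin{align}
 I(a,D)&=\int_0^\infty\prod_e\frac{\dd\alpha_e\,\alpha_e^{a_e-1}}{\Gamma(a_e)}\;\cU^{-D/2}\,\mathrm{e}^{-\cV}\,,\qquad \cV=\frac{\cF}{\cU}\,,
 \label{eq:schwinger}\\
 &=\frac{\Gamma(\lambda)}{\prod_e\Gamma(a_e)}\int_0^\infty\frac{\prod_e\dd\alpha_e\,\alpha_e^{a_e-1}}{\mathrm{GL}(1)}\;\frac{\cU^{\lambda-D/2}}{\cF^{\lambda}}\,.
 \label{eq:feynman}
\end{align}
We call it convergent if the integral~\eqref{eq:schwinger} is finite. A subgraph $\gamma$ is any non-empty set of lines, not necessarily connected. We put
\begin{equation}
 a_\gamma=\sum_{e\in\gamma}a_e\,,\qquad |a|=a_G\,,\qquad \omega(\gamma)=a_\gamma-\frac{L_\gamma D}{2}\,,\qquad \lambda=\omega(G)\,.
\end{equation}

A \emph{cotree} $C$ is the complement of a spanning tree. It has $L$ lines, and $\cU=\sum_C\alpha^C$ with $\alpha^C=\prod_{e\in C}\alpha_e$. For every subgraph,
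\begin{equation}
 |C\cap\gamma|\geq L_\gamma\,,
 \label{eq:cotree}
\end{equation}
with equality precisely when the tree contains a maximal forest of $\gamma$. Equality is attained by some $C$.

A Hepp sector~\cite{Hepp} is a region $\alpha_{e_1}\leq\dots\leq\alpha_{e_E}$. We write $\gamma_j=\{e_1,\dots,e_j\}$ and $L_{\gamma_0}=0$. The largest monomial of $\cU$ in the sector belongs to the tree chosen greedily in this order, so
\begin{equation}
 \cU\asymp\prod_{j=1}^E\alpha_{e_j}^{L_{\gamma_j}-L_{\gamma_{j-1}}}\,.
 \label{eq:hepp}
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants.

We also need the Gaussian origin of $\cU$ and $\cV$. After Wick rotation, line $e$ carries the momentum $\sum_is_{ei}k_i+P_e$. Here $s_{ei}\in\{0,\pm1\}$, and the $P_e$ are combinations of external momenta whose scalar products are computed with $y$. Then $\cU=\det\mathsf M$ with $\mathsf M_{ij}=\sum_e\alpha_es_{ei}s_{ej}$, and $\cV$ is the stationary value in $k$ of
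\begin{equation}
 \sum_e\alpha_e\Bigl[\Bigl(\sum_is_{ei}k_i+P_e\Bigr)^2+m_e^2\Bigr]\,.
 \label{eq:quadratic}
\end{equation}
The stationary line momenta $q_e$ are the currents of an electrical network with resistances $\alpha_e$. Kirchhoff's theorem~\cite{Bollobas} gives $q_e=\sum_Cq_e^C\,\alpha^C/\cU$, where $q_e^C$ is the momentum of line $e$ when the external momenta are routed through the tree complementary to $C$. By stationarity,
\begin{equation}
 \frac{\partial\cV}{\partial\alpha_e}=q_e^2+m_e^2=\sum_{C,C'}\kappa_e^{CC'}\,\frac{\alpha^C\alpha^{C'}}{\cU^2}\,,\qquad \kappa_e^{CC'}=q_e^C\cdot q_e^{C'}+m_e^2\,.
 \label{eq:kirchhoff}
\end{equation}
This identity holds for any $y$. The coefficients $\kappa_e^{CC'}$ do not depend on $\alpha$. In particular, $\partial\cV/\partial\alpha_e$ is bounded for positive $\alpha$.

\subsection{Proof of the subgraph bound}
\label{sec:upper}

In this subsection the momenta are Euclidean, $m_e^2\geq0$, and $a_e>0$ and $D\geq0$ are real.

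Fix positive parameters $\alpha$ and a subgraph $\gamma$. Let $\alpha(t)$ be obtained by multiplying the $\alpha_e$ with $e\in\gamma$ by $t>0$. We first show that
\begin{equation}
 g(t)=t^{L_\gamma D/2}\,\cU(\alpha(t))^{-D/2}\,\mathrm{e}^{-\cV(\alpha(t))}
 \label{eq:g}
\end{equation}
is completely monotone (CM) in $t$.

We have $\mathsf M(\alpha(t))=t\,\mathsf M_\gamma+\mathsf M'$, where both matrices are positive semidefinite and their sum is positive definite. After a real linear change of the loop momenta we may assume
\begin{equation}
 \mathsf M_\gamma=\operatorname{diag}(\nu_i)\,,\qquad \mathsf M'=\operatorname{diag}(1-\nu_i)\,,\qquad 0\leq\nu_i\leq1\,.
\end{equation}
The kernel of $\mathsf M'$ consists of the loop flows supported in $\gamma$. Hence exactly $L_\gamma$ of the $\nu_i$ equal one, and
\begin{equation}
 \cU(\alpha(t))=\cU(\alpha)\,t^{L_\gamma}\prod_{\nu_i<1}(1-\nu_i+\nu_it)\,.
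 \label{eq:Ut}
\end{equation}

In the same variables, the form~\eqref{eq:quadratic} reads
\begin{equation}
 \sum_i\bigl[(1-\nu_i+\nu_it)\,k_i^2+2\,k_i\cdot(t\,u_i+u_i')\bigr]+(\text{affine in }t)\,,
\end{equation}
where $u_i=\sum_{e\in\gamma}\alpha_es_{ei}P_e$ and $u_i'=\sum_{e\notin\gamma}\alpha_es_{ei}P_e$, with the transformed coefficients $s_{ei}$. Since $\nu_i=\sum_{e\in\gamma}\alpha_es_{ei}^2$, we have $u_i=0$ if $\nu_i=0$. Likewise $u_i'=0$ if $\nu_i=1$. At the minimum, the $i$-th term equals $-(tu_i+u_i')^2/(1-\nu_i+\nu_it)$, which is affine in $t$ in these two cases. For the remaining $i$ we set $\tau_i=(1-\nu_i)/\nu_i>0$ and divide by $t+\tau_i$. The result is
\begin{equation}
 \cV(\alpha(t))=v_0+v_1t-\sum_{0<\nu_i<1}\frac{r_i}{t+\tau_i}\,,\qquad r_i=\frac{(u_i'-\tau_iu_i)^2}{\nu_i}\,.
 \label{eq:Vt}
\end{equation}
Because the momenta are Euclidean, $r_i\geq0$. For the same reason $\cV\geq0$ for all $t$, which forces $v_1\geq0$.

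By eqs.~\eqref{eq:Ut} and~\eqref{eq:Vt}, $g$ is a positive constant times a product of factors
\begin{equation}
 (1-\nu_i+\nu_it)^{-D/2}\,,\qquad \mathrm{e}^{-v_1t}\,,\qquad \mathrm{e}^{r_i/(t+\tau_i)}=\sum_{k\geq0}\frac{r_i^k}{k!\,(t+\tau_i)^k}\,.
\end{equation}
Each factor is CM, and hence so is $g$. The two ingredients have classical counterparts. Equation~\eqref{eq:Vt} is the spectral representation of a network with two types of resistor, familiar from the theory of composites~\cite{Bergman}. Complete monotonicity of inverse powers of $\cU$ in all variables jointly was studied in ref.~\cite{ScottSokal}.

We now let the masses depend on a variable $x>0$,
\begin{equation}
 m_e^2=\bar m_e^2+c_e\,x\,,\qquad \bar m_e^2\geq0\,,\quad c_e\geq0\,,\qquad S=\{e: c_e>0\}\neq\emptyset\,,
 \label{eq:masses}
\end{equation}
and assume that $I(x)$ converges for $x>0$. This covers the mass of a single line as well as a mass shared by several lines. The variable $x$ enters eq.~\eqref{eq:schwinger} only through the factor $\mathrm{e}^{-xt}$, with $t=\sum_{e\in S}c_e\alpha_e$.

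Choose any $\gamma\supseteq S$ and substitute $\alpha_e=t\beta_e$ for $e\in\gamma$, where $\sum_{e\in S}c_e\beta_e=1$. The measure $\prod_{e\in\gamma}\dd\alpha_e\,\alpha_e^{a_e-1}$ becomes $t^{a_\gamma-1}\dd t$ times a positive measure in $\beta$. Therefore
\begin{equation}
 I(x)=\int_0^\infty\dd t\;t^{\omega(\gamma)-1}\,\mathrm{e}^{-xt}\,h(t)\,.
 \label{eq:laplace}
\end{equation}
Here $h$ is the integral, over $\beta$ and the parameters outside $\gamma$, of the functions~\eqref{eq:g} with masses $\bar m_e$, taken against a positive measure.

The function $h$ is positive and non-increasing. Since $I$ is finite, it follows that $h(t)<\infty$ for all $t>0$ and that $\omega(\gamma)>0$. As an integral of CM functions, $h$ is CM, so $h(t)=\int\mathrm{e}^{-ut}\dd\rho(u)$ with $\dd\rho\geq0$. Integrating over $t$ gives
\begin{equation}
 I(x)=\Gamma(\omega(\gamma))\int_{[0,\infty)}\frac{\dd\rho(u)}{(x+u)^{\omega(\gamma)}}\,.
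 \label{eq:subgraphrep}
\end{equation}
Thus $I$ has order $\omega(\gamma)$ for every $\gamma\supseteq S$. By eq.~\eqref{eq:inclusion}, it has every order $\sigma\geq\sigma_S$.

\subsection{Optimality from the large-mass limit}
\label{sec:lower}

To exclude smaller orders, we show that
\begin{equation}
 I(x)=O(x^{-s})\quad\text{as }x\to\infty\,,\qquad\text{for every }0\leq s<\sigma_S\,.
 \label{eq:decay}
\end{equation}
This is the large-mass version of Weinberg's power counting~\cite{Weinberg}. We include a proof that allows for massless lines and exceptional momenta.

Let $f(\alpha)$ be the integrand of eq.~\eqref{eq:schwinger} at $x=1$. For $x>1$ we have $\mathrm{e}^{-(x-1)t}\leq\mathrm{const}\cdot[(x-1)t]^{-s}$. It therefore suffices to show that $f\,t^{-s}$ is integrable. We subdivide each Hepp sector according to the number $k$ of parameters that are at most one. If $S\not\subseteq\gamma_k$, then $t$ is bounded below in the region and there is nothing to prove.

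Suppose that $S\subseteq\gamma_k$. By eq.~\eqref{eq:kirchhoff}, $\cV$ changes by a bounded amount when the first $k$ parameters are replaced by one. Together with eq.~\eqref{eq:hepp}, this shows that $f$ is comparable to a monomial in the first $k$ parameters times a positive function $\tilde f$ of the others. Put $\alpha_{e_j}=\xi_j\cdots\xi_k$ for $j\leq k$, with $0<\xi_j\leq1$. Then $t\asymp\prod_{j\leq k}\xi_j^{\chi_j}$, where $\chi_j=1$ if $S\subseteq\gamma_j$ and $\chi_j=0$ otherwise. The integral over the region satisfies
\begin{equation}
 \int f\,t^{-s}\;\asymp\;\Bigl(\int\tilde f\Bigr)\,\prod_{j=1}^k\int_0^1\dd\xi_j\;\xi_j^{\,\omega(\gamma_j)-s\chi_j-1}\,.
\end{equation}
It is finite at $s=0$, so $\int\tilde f<\infty$ and all $\omega(\gamma_j)>0$. It then remains finite for $s<\sigma_S$, which proves eq.~\eqref{eq:decay}.

If $I$ has order $\sigma$, then $x^\sigma I(x)$ is positive and non-decreasing. By eq.~\eqref{eq:decay} this requires $\sigma\geq\sigma_S$. We have proved the following.

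\begin{tcolorbox}
\begin{theorem}[Exact Stieltjes order]
\label{thm:order}
Consider a scalar integral with Euclidean external momenta, real $a_e>0$ and $D\geq0$, and masses as in eq.~\eqref{eq:masses}. Assume that it converges for $x>0$. Then $I(x)$ is a generalized Stieltjes function of order $\sigma$ if and only if
\[
 \sigma\geq\sigma_S=\min_{\gamma\supseteq S}\omega(\gamma)\,.
\]
In particular, it is a Stieltjes function if and only if $\omega(\gamma)\leq1$ for some $\gamma\supseteq S$.
\end{theorem}
\end{tcolorbox}

We note three consequences.
\begin{itemize}
\item The Stieltjes property in a mass is decided by the large-mass limit alone. It holds if and only if $x\,I(x)$ does not tend to zero.
\item Taking $\gamma=\{e\}$ shows that the integral is a Stieltjes function of $m_e^2$ whenever $a_e\leq1$, for any $\lambda$. In integer dimensions this special case is visible in the momentum-space integrand.
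\item The rescaled Hankel constraints of ref.~\cite{SB} may be imposed with $\sigma_S$ in place of $\lambda$. The first nonlinear one is $I\,I''\geq(1+1/\sigma_S)\,I'^2$, which is stronger than before whenever $\sigma_S<\lambda$.
\end{itemize}

\subsection{Examples and range of validity}
\label{sec:examples}

The first two examples below improve on the exponent condition. The last two show that neither the restriction to Euclidean momenta nor the restriction to masses can simply be dropped.

\smallskip
{\it \underline{1.\ One-loop polygons.}} The four-dimensional massive $n$-gon with unit powers, $n\geq3$, has $\lambda=n-2$. Its exact order in a mass carried by $k$ lines is $\min(k,n-2)$.

\smallskip
{\it \underline{2.\ Three-loop ladder.}} Take the massive self-energy ladder of ref.~\cite{SB} in $D=6$, at spacelike momentum. It consists of a central box between two triangles, and the two rungs have a common mass. Give unit powers to the four lines of the box. In each triangle, let the powers of the two other lines add up to at least three. Then all $\omega(\gamma)\geq1$, and the integral converges. The box contains both rungs and has $\omega=1$. The integral is thus a Stieltjes function of the squared rung mass, although $\lambda$ can be arbitrarily large.

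\smallskip
{\it \underline{3.\ Non-Euclidean momenta.}} Consider the triangle with $y_{11}=y_{22}=0$ and $2y_{12}=Q>0$, for which
\begin{equation}
 \cV=\frac{Q\,\alpha_1\alpha_2}{\alpha_1+\alpha_2+\alpha_3}+\alpha_1+\alpha_2+x\,\alpha_3\,.
\end{equation}
For $a=(2,2,1)$ and $D=2$ we have $\sigma_S=1$. If $I$ were a Stieltjes function, the function $h$ in eq.~\eqref{eq:laplace} with $\gamma=\{3\}$ would be CM, by uniqueness of the Laplace transform. However, with $w=u(1-u)$,
\begin{equation}
 h'(0)=\int_0^1\dd u\,\frac{w\,(Qw-1)}{(1+Qw)^3}=\frac{2\ln Q+O(1)}{Q^2}\,,
\end{equation}
which is positive for large $Q$. Section~\ref{sec:lower} does not use that the momenta are Euclidean. In the rest of the Euclidean region, the exact order therefore lies between $\sigma_S$ and $\lambda$.

\smallskip
{\it \underline{4.\ External invariants.}} The bubble with unit masses, $a=(2,2)$ and $D=2$ equals $2\int_0^1\dd u\,w\,(1+yw)^{-3}$. It decays as $y^{-2}$ at infinity, but it grows as $(y+4)^{-5/2}$ at threshold. Its order in $y$ is thus at least $5/2$, and it is not given by the decay exponent.

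%=====================================================================
\section{Stieltjes bases from dimension shifts}
\label{sec:bases}
%=====================================================================

We now pass from individual integrals to integral families. Sections~\ref{sec:recurrence} to~\ref{sec:fixing} are algebraic and apply to any kinematics. Positivity enters in section~\ref{sec:existence}, and factorizable graphs are treated in section~\ref{sec:blocks}.

Bridges only contribute rational factors, so we assume that $G$ has none and that $L\geq1$. The graph is \emph{2-connected} if its lines cannot be split into two non-empty sets with $L_\gamma+L_{G\setminus\gamma}=L$. Otherwise it consists of several 2-connected \emph{blocks} joined at vertices, and the scalar integrals factorize. Until section~\ref{sec:blocks}, $G$ is 2-connected.

\subsection{A recurrence relation for each subgraph}
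\label{sec:recurrence}

We work in dimensional regularization, with $D=D_0-2\eps$ and even $D_0$. The invariants and masses may obey linear relations. Let $\K$ be the field of rational functions of $\eps$ and of the independent kinematic variables. We write $J(a,D)=I(a,D)\prod_e\Gamma(a_e)$ and define
\begin{equation}
 \cM=\operatorname{span}_{\K}\bigl\{J(a,D_0-2\eps)\;:\;a\in\mathbb Z_{\geq1}^E,\ D_0\in2\mathbb Z\bigr\}\,.
\end{equation}
This is the usual master-integral space. It is finite-dimensional, and it contains all subsector integrals and all integrals with numerators; see appendix~\ref{app:space}. We have $\lambda=\ell+L\eps$, and we call the integer $\ell=|a|-LD_0/2$ the \emph{level}.

The integral of the total derivative $\partial_{\alpha_e}\alpha_e$ in eq.~\eqref{eq:schwinger} vanishes. This gives
\begin{equation}
 a_e\,J(a,D)=\int\prod_f\dd\alpha_f\,\alpha_f^{a_f-1}\;\alpha_e\Bigl[\frac D2\frac{\partial_{\alpha_e}\cU}{\cU}+\partial_{\alpha_e}\cV\Bigr]\,\cU^{-D/2}\mathrm{e}^{-\cV}\,,
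 \label{eq:single}
\end{equation}
which is also Tarasov's formula~\cite{Tarasov} for a numerator that cancels one power of propagator $e$. We sum over $e\in\gamma$, and use eq.~\eqref{eq:kirchhoff} together with
\begin{equation}
 \sum_{e\in\gamma}\alpha_e\partial_{\alpha_e}\cU=L_\gamma\,\cU+\sum_C\bigl(|C\cap\gamma|-L_\gamma\bigr)\,\alpha^C\,.
\end{equation}
Writing $\one_C,\one_e\in\R^E$ for indicator vectors, we obtain
\begin{equation}
\begin{aligned}
 \omega(\gamma)\,J(a,D)={}&\frac D2\sum_C\bigl(|C\cap\gamma|-L_\gamma\bigr)\,J(a+\one_C,D+2)\\
 &+\sum_{e\in\gamma}\sum_{C,C'}\kappa_e^{CC'}\,J(a+\one_e+\one_C+\one_{C'},D+4)\,.
\end{aligned}
 \label{eq:recurrence}
\end{equation}
The factor $\omega(\gamma)$ is non-zero in $\K$. Indeed, it depends on $\eps$ if $L_\gamma>0$, and it equals $a_\gamma>0$ otherwise. Each $\gamma$ thus expresses $J(a,D)$ through integrals with indices $a+b$, where the shift $b$ is of one of two types:
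\begin{itemize}
\item[(I)] $b=\one_C$ with $|C\cap\gamma|>L_\gamma$, which leaves the level unchanged;
\item[(II)] $b=\one_e+\one_C+\one_{C'}$ with $e\in\gamma$, which raises the level by one.
\end{itemize}
For $\gamma=G$ only type II occurs. We will also use the dimensional recurrence
\begin{equation}
 J(a,D)=\sum_CJ(a+\one_C,D+2)\,,
 \label{eq:dimshift}
\end{equation}
which preserves the level.

None of these relations lowers the level. For that purpose we use the substitution $\eps\to\eps-1$. It is an automorphism of $\K$ and permutes the generators of $\cM$, so it maps spanning sets to spanning sets. It leaves $a$ unchanged, raises $D_0$ by two and lowers the level by $L$.

This substitution also lowers $\omega(\gamma)$ by $L_\gamma$, and may spoil convergence. We therefore need a measure of convergence that it does not affect. We define the \emph{depth}
\begin{equation}
 d(a)=\min_{\emptyset\neq\gamma\subsetneq G}d_\gamma(a)\,,\qquad d_\gamma(a)=a_\gamma-\frac{L_\gamma}{L}\,|a|=\omega(\gamma)-\frac{L_\gamma}{L}\,\lambda\,,
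 \label{eq:depth}
\end{equation}
with $d=\infty$ for the one-loop tadpole. Each $d_\gamma$ is a linear form on $\R^E$ with coefficients in $[-1,1]$. By eq.~\eqref{eq:cotree}, it is non-negative on the convex cone $\cP$ generated by the vectors $\one_C$. A shift of type II can decrease $d_\gamma$, by at most one. Our task is to choose the subgraphs in eq.~\eqref{eq:recurrence} so that the depth nevertheless grows in \emph{every} term generated.

\subsection{Steering the propagator powers}
\label{sec:steering}

We first choose a direction of positive depth. Applying eq.~\eqref{eq:cotree} to the complement of $\gamma$ gives $\max_C|C\cap\gamma|=L-L_{G\setminus\gamma}$. Since $G$ is 2-connected, this exceeds $L_\gamma$ for every proper subgraph. Hence $d_\gamma(\one_C)$ is a non-negative integer that does not vanish for all $C$.

The vectors $\one_C$ lie in the hyperplane $|a|=L$, so at most $E$ of them suffice to span their affine hull. Each $d_\gamma$ is at least one on one of these. Their average $z$ therefore satisfies
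\begin{equation}
 0\leq z_e\leq1\,,\qquad |z|=L\,,\qquad d_\gamma(z)\geq\frac1E\quad\text{for all }\emptyset\neq\gamma\subsetneq G\,.
 \label{eq:z}
\end{equation}
Set $\eta=1/(2EL)$. We will keep the indices close to the moving cone $t\eta z+\cP$, where $t$ counts the applications of eq.~\eqref{eq:recurrence}.

Consider a term with indices $a$ that has been reached after $t$ steps. Let $\pi$ be the point of $\cP$ nearest to $a-t\eta z$ in the Euclidean norm, and let
\begin{equation}
 w=\pi-(a-t\eta z)\,.
\end{equation}
The ray $\pi+s\one_C$, $s\geq0$, lies in $\cP$. Minimality of $\|w\|$ thus gives
\begin{equation}
 w\cdot\one_C\geq0\qquad\text{for all cotrees }C\,.
 \label{eq:dual}
\end{equation}
We claim that $\gamma$ can be chosen so that every shift $b$ in eq.~\eqref{eq:recurrence} obeys
\begin{equation}
 w\cdot(b-\eta z)\geq0\,.
 \label{eq:progress}
\end{equation}

If $w=0$, we take $\gamma=G$. Otherwise the largest entry $w_*$ of $w$ is positive, by eq.~\eqref{eq:dual} and because every line belongs to a cotree. Divide the interval $(w_*/2,w_*)$ into $E$ open intervals of equal length. At most $E-1$ entries of $w$ lie in them, so one of the intervals contains none. We let $\gamma$ consist of the lines whose entries lie above that interval. Then $\gamma$ is non-empty, and
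\begin{equation}
 w_e\geq\frac{w_*}{2}\,,\qquad w_e-w_f\geq\frac{w_*}{2E}\qquad\text{for }e\in\gamma\,,\ f\notin\gamma\,.
 \label{eq:gap}
\end{equation}

For a shift of type II, eqs.~\eqref{eq:dual} and~\eqref{eq:gap} give $w\cdot b\geq w_*/2$.

For a shift of type I, let $T$ be the tree complementary to $C$. Since $|C\cap\gamma|>L_\gamma$, the forest $T\cap\gamma$ is not maximal in $\gamma$. Some line $e\in C\cap\gamma$ can therefore be added to it without closing a loop. The loop that $e$ closes in $T$ must then contain a line $f\notin\gamma$. Exchanging $e$ and $f$ gives another cotree $C'$, and
\begin{equation}
 w\cdot\one_C=w\cdot\one_{C'}+w_e-w_f\geq\frac{w_*}{2E}\,.
\end{equation}
In both cases $w\cdot b\geq w_*/(2E)=\eta Lw_*\geq\eta\,w\cdot z$, which proves eq.~\eqref{eq:progress}.

The entries of $b$ lie between zero and three, and their sum is at most $3L$. Hence $\|b-\eta z\|^2\leq9L+\eta^2L\leq10L$. Using eq.~\eqref{eq:progress},
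\begin{equation}
 \bigl\|a+b-(t+1)\eta z-\pi\bigr\|^2=\|b-\eta z-w\|^2\leq\|w\|^2+10L\,.
\end{equation}
The squared distance to the moving cone thus grows by at most $10L$ per step. If the initial indices have sum at most $r$, the initial distance is at most $r$. After $t$ steps, every term then has $\|w\|\leq r+\sqrt{10Lt}$.

We now apply $d_\gamma$ to $a=t\eta z+\pi-w$, for any proper subgraph $\gamma$. With eq.~\eqref{eq:z} this gives
\begin{equation}
 d(a)\geq\frac{t}{2E^2L}-\sqrt E\,r-\sqrt{10ELt}\,.
\end{equation}
Finally, $\sqrt{10ELt}\leq t/(4E^2L)+10E^3L^2$, so that
\begin{equation}
 d(a)\geq\frac tc-B\,,\qquad c=4E^2L\,,\qquad B=\sqrt E\,r+10E^3L^2\,.
 \label{eq:growth}
\end{equation}
The depth grows linearly along every branch of the expansion.

\subsection{Fixing the Stieltjes exponent}
\label{sec:fixing}

Let an integer $\ell$ and a depth $N\geq0$ be prescribed. We start from a finite spanning set of $\cM$. By eq.~\eqref{eq:dimshift}, we may assume that all its elements have the same dimension. Let $r$ be the largest value of $|a|$ among them, and let $\ell_0$ be the largest level. All their levels then lie in $[\ell_0-r,\ell_0]$. With $c$ and $B$ as in eq.~\eqref{eq:growth}, we define
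\begin{equation}
 t_0=\lceil c\,(N+B)\rceil\,,\qquad H=t_0+L+r\,,\qquad t_1=t_0+cH\,.
\end{equation}
Let $\ell_1$ be the integer with $\ell_1\equiv\ell\pmod L$ and $\ell_0+t_0\leq\ell_1<\ell_0+t_0+L$.

We expand each element of the spanning set by the rule of section~\ref{sec:steering}. A branch is stopped when it reaches level $\ell_1$ or after $t_1$ steps, whichever happens first. There are two cases.
\begin{itemize}
\item The branch reaches level $\ell_1$. Each step raises the level by at most one, so at least $t_0$ steps were taken. Equation~\eqref{eq:growth} gives $d(a)\geq N$.
\item The branch stops below level $\ell_1$ after $t_1$ steps. Then $d(a)\geq N+H$. We apply eq.~\eqref{eq:recurrence} with $\gamma=G$ until level $\ell_1$ is reached. This takes at most $H$ steps, and each lowers the depth by at most one. Again $d(a)\geq N$ in all terms.
\end{itemize}
Thus $\cM$ is spanned by finitely many integrals of level $\ell_1$ and depth at least $N$.

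The substitution $\eps\to\eps-(\ell_1-\ell)/L$ turns them into a spanning set of level $\ell$ with the same indices, and hence the same depth. Equation~\eqref{eq:dimshift} then raises all elements to any sufficiently large common dimension. It does not change the level or reduce the depth.

The construction is effective. At most $t_1+H$ steps precede the substitution, so at that stage $|a|\leq r+3L(t_1+H)$. The dimension after the substitution is $D_0=2(|a|-\ell)/L$, which gives the bound stated below.

\begin{tcolorbox}
\begin{theorem}[Spanning at fixed exponent]
\label{thm:span}
Let $G$ be 2-connected, with arbitrary masses and external kinematics. For every integer $\ell$ and every $N\geq0$ there is a number $D_*$ such that, for each even $D_0\geq D_*$, the space $\cM$ is spanned by the integrals $I(a,D_0-2\eps)$ with
\[
 a_e\geq1\,,\qquad \lambda=\ell+L\eps\,,\qquad d(a)\geq N\,.
\]
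If $\cM$ is spanned by integrals of a single dimension with $a_e\geq1$ and $|a|\leq r$, one can take $D_*=O\bigl(E^4L^2(N+Er+E^3L^2)+|\ell|\bigr)$, with an absolute constant.
\end{theorem}
\end{tcolorbox}

The proof uses only finite dimensionality, the relations~\eqref{eq:single} and~\eqref{eq:dimshift}, and invariance under integer shifts of $\eps$. It therefore applies equally to formal integrals modulo the IBP identities and Tarasov's relations. No further identities between the functions are needed.

\subsection{Existence of Stieltjes bases}
\label{sec:existence}

We now assume that there are adapted variables $x_j>0$ in the sense of ref.~\cite{SB}, and that $\cF$ has no zero inside the integration domain:
\begin{equation}
 \cF=A_0(\alpha)+\sum_jx_jA_j(\alpha)\,,\qquad A_0,A_j\geq0\,,\qquad A_0+\sum_jA_j>0\,,
 \label{eq:positive}
\end{equation}
whenever all $\alpha_e>0$. The polynomials $A_0$ and $A_j$ need not have non-negative coefficients.

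Consider $A_0+\sum_jA_j$ on the compact set where $\alpha_e\geq0$ and $\max_e\alpha_e=1$. It can vanish only where $\min_e\alpha_e$ does. By the \L ojasiewicz inequality~\cite{BCR}, there is an integer $p\geq1$, independent of the $x_j$, such that
\begin{equation}
 \cF\geq\mathrm{const}(x)\,\bigl(\min_e\alpha_e\bigr)^p
 \label{eq:loj}
\end{equation}
on this set, with a positive constant. If $\cF$ has non-negative coefficients, one can take $p=L+1$.

In a Hepp sector of eq.~\eqref{eq:feynman}, we fix $\alpha_{e_E}=1$ and put $\alpha_{e_j}=\xi_j\cdots\xi_{E-1}$. For $\lambda>0$, eqs.~\eqref{eq:hepp} and~\eqref{eq:loj} bound the integrand, including the measure, by a constant times
\begin{equation}
 \prod_{j=1}^{E-1}\dd\xi_j\;\xi_j^{\,\omega(\gamma_j)+\lambda L_{\gamma_j}-\lambda p-1}\,.
\end{equation}
Moreover, $\omega(\gamma_j)\geq d(a)$ by eq.~\eqref{eq:depth}. It follows that
\begin{equation}
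 I(a,D)\ \text{converges if}\quad 0<\lambda<2\quad\text{and}\quad d(a)\geq2p\,.
 \label{eq:convergence}
\end{equation}
This criterion covers ultraviolet and infrared divergences at once.

We apply Theorem~\ref{thm:span} with $\ell=1$ and $N=2p$, and select a basis from the resulting spanning set. The remaining step is the argument of refs.~\cite{DHR,SB}. Write $\cF=x_jA_j+B_j$ with $B_j\geq0$. If $A_j$ is not the zero polynomial, then $\cF^{-\lambda}=A_j^{-\lambda}(x_j+B_j/A_j)^{-\lambda}$ almost everywhere. Equation~\eqref{eq:feynman} is then a representation of order $\lambda$ in $x_j$. For $\lambda\leq1$, eq.~\eqref{eq:inclusion} converts it into one of order one.

\begin{tcolorbox}
\begin{theorem}[Existence of Stieltjes bases]
\label{thm:basis}
Let $G$ be 2-connected and let $\cF$ satisfy eq.~\eqref{eq:positive}. For every sufficiently large even $D_0$, the master-integral space has a basis of top-sector scalar integrals in $D_0-2\eps$ dimensions with $\lambda=1+L\eps$, all of which converge for $|\eps|<1/L$ and $x_j>0$. For $-1/L<\eps\leq0$, each basis element is a Stieltjes function of every $x_j$ on which $\cF$ depends.
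\end{theorem}
\end{tcolorbox}

We comment on the scope of this result.
\begin{itemize}
\item Every integral of the family is a linear combination of these Stieltjes functions, with coefficients rational in $\eps$ and the $x_j$. The integral itself may diverge, contain numerators, or have any value of $\lambda$.
\item Condition~\eqref{eq:positive} holds for the generic kinematics of ref.~\cite{SB} whenever $\cF$ is not identically zero. It also holds for the decompositions given there for the non-planar hexa-box, the non-planar Bhabha integral and the three-loop ladder.
\item The strict inequality in eq.~\eqref{eq:positive} cannot be omitted. The equal-mass bubble at threshold has $\cF=m^2(\alpha_1-\alpha_2)^2$, and no top-sector integral with $\lambda\geq1/2$ converges.
\item The search for Stieltjes bases by increasing the dimension and the propagator powers, as carried out in ref.~\cite{SB}, always terminates under these assumptions. It can be restricted to the top sector.
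\end{itemize}

\subsection{Factorizable graphs and block-triangular bases}
\label{sec:blocks}

Suppose that $G$ has at least two blocks. A convergent scalar integral in any sector is then a product of at least two integrals with $L_i\geq1$ loops. Each factor must have a positive exponent $\lambda_i=\ell_i+L_i\eps$, where $\ell_i$ is an integer. For $\eps\leq0$ this forces $\ell_i\geq1$, and hence
\begin{equation}
 \lambda\geq2+L\eps>1\qquad\text{for }-1/L<\eps\leq0\,.
 \label{eq:obstruction}
\end{equation}
No convergent integral of the family satisfies the exponent condition in this range.

The same obstruction arises in the factorizable subsectors of a 2-connected graph. Their master integrals have to be represented in higher sectors. A loss of the block-triangular form of the differential equations through such replacements was noted in ref.~\cite{SB}. Both problems disappear if we use level zero and positive $\eps$.

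A sector is obtained by contracting a set of lines. It vanishes if this set contains a loop. Otherwise its integrals, together with those of its subsectors, span the space $\cM(G')$ of the contracted graph $G'$. We assume that the second Symanzik polynomial of each block of each $G'$ either vanishes identically or satisfies eq.~\eqref{eq:positive}. In the first case the sector is scaleless. The assumption is automatic if the polynomials $A_0$ and $A_j$ of $G$ have non-negative coefficients.

For a non-vanishing sector, we apply Theorem~\ref{thm:span} with $\ell=0$ to each block of $G'$. We use a common large $D_0$, and a depth for which eq.~\eqref{eq:convergence} applies. Every generator of $\cM(G')$ is a product of integrals over the blocks, so the products of the resulting spanning elements span $\cM(G')$. Each such product is itself a scalar integral of $G'$, with
\begin{equation}
 \lambda=\sum_iL_i\,\eps=L\eps\,.
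\end{equation}
For $0<\eps\leq1/L$, all its factors converge and $0<\lambda\leq1$. It is therefore a Stieltjes function, as in section~\ref{sec:existence}.

We now order the sectors so that each comes after its subsectors. In each sector in turn, we add enough of these products to extend the basis found so far. Differentiation with respect to $x_j$ multiplies the integrand of eq.~\eqref{eq:schwinger} by $-A_j/\cU$, so it preserves each space $\cM(G')$. The differential equations are thus block-triangular in this ordering.

\begin{tcolorbox}
\begin{theorem}[Factorizable graphs and sectors]
\label{thm:blocks}
Let $G$ be a graph without bridges.
\begin{itemize}
\item[(a)] If $G$ is not 2-connected, no convergent scalar integral of its family has $\lambda\leq1$ for even $D_0$ and $-1/L<\eps\leq0$.
\item[(b)] Suppose that the second Symanzik polynomial of every block of every sector is zero or satisfies eq.~\eqref{eq:positive}. Then there is a basis of scalar integrals with $\lambda=L\eps$ whose differential equations are block-triangular with respect to the sectors. For $0<\eps\leq1/L$, each element converges and is a Stieltjes function of every $x_j$ on which it depends.
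\end{itemize}
\end{theorem}
\end{tcolorbox}

The basis elements in part (b) have poles at $\eps=0$, which come from the explicit prefactors $\Gamma(L_i\eps)$ of the blocks. They do not affect an evaluation at fixed $\eps>0$.

%=====================================================================
\section{Summary and discussion}
\label{sec:summary}
%=====================================================================

For the mass dependence at Euclidean momenta, we replaced the sufficient condition $\lambda\leq1$ by the exact formula~\eqref{eq:sigmaS}. For integral families, we proved that the integrals satisfying the original condition span the whole master-integral space. Under the positivity assumption~\eqref{eq:positive}, a basis of this kind that is finite at $\eps=0$ exists precisely when the graph is 2-connected. For positive $\eps$, a basis can be chosen sector by sector, also for factorizable graphs.

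Several questions remain open. We have not determined the exact order in the external invariants, or in the masses at non-Euclidean momenta. The examples of section~\ref{sec:examples} show that the answer must involve more than asymptotic power counting.

Our bound on $D_*$ is polynomial, but it is far larger than the value $D_0=6$ that was found to suffice for the three-loop ladder in ref.~\cite{SB}. A realistic bound would be useful for automating the choice of basis.

Finally, the existence of a Stieltjes basis guarantees that the Hankel constraints can be set up. It does not by itself imply that the resulting upper and lower bounds converge to each other, and we make no claim about this here.

\appendix

%=====================================================================
\section{Generalized Stieltjes functions}
\label{app:stieltjes}
%=====================================================================

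We recall the facts used in the text; see refs.~\cite{Widder,KP}. A function $h$ on $(0,\infty)$ is CM if $(-1)^kh^{(k)}\geq0$ for all $k\geq0$. By Bernstein's theorem, this is equivalent to $h(t)=\int_{[0,\infty)}\mathrm{e}^{-ut}\dd\rho(u)$ with $\dd\rho\geq0$. Products of CM functions are CM. So are their sums and their integrals against positive measures, provided these are finite.

A function of order $\sigma$ also has every order $\sigma'>\sigma$, because
\begin{equation}
 \frac1{(x+u)^{\sigma}}=\frac{\Gamma(\sigma')}{\Gamma(\sigma)\Gamma(\sigma'-\sigma)}\int_0^\infty\frac{v^{\sigma'-\sigma-1}\,\dd v}{(x+u+v)^{\sigma'}}\,.
 \label{eq:inclusion}
\end{equation}
If $f$ has order $\sigma$, then $x^\sigma f(x)$ is non-decreasing, since $x/(x+u)$ is. More generally, if the measure is supported on $[R,\infty)$, then $(x+R)^\sigma f(x)$ is non-decreasing for $x>-R$. This is the bound used in the last example of section~\ref{sec:examples}.

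%=====================================================================
\section{The master-integral space}
\label{app:space}
%=====================================================================

Let $\cM_D$ be the $\K$-span of all integrals of the family in a fixed dimension $D$, including subsectors and numerators. We recall why it equals the space $\cM$ of section~\ref{sec:recurrence}.

A non-positive index can be written as a numerator over one power of the propagator. Gaussian integration turns any numerator into a polynomial in the $\alpha_e$ and $1/\cU$ that multiplies the integrand of eq.~\eqref{eq:schwinger}~\cite{Tarasov}. Hence $\cM_D\subseteq\cM$.

The finiteness of the number of master integrals was proved in ref.~\cite{SP}. For $\cM$, with arbitrary kinematics, it also follows directly from Bernstein's theory of holonomic modules~\cite{Bjork}. Let $W$ be the Weyl algebra in the $\alpha_e$ over $\K$. The $W$-module $\mathcal N=\K[\alpha,1/\cU]\,\cU^{\eps}\mathrm{e}^{-\cV}$ is holonomic. Integration maps $\mathcal N$ onto $\cM$ and, by eq.~\eqref{eq:single}, annihilates $\sum_e\partial_{\alpha_e}\alpha_e\,\mathcal N$. The quotient of $\mathcal N$ by this subspace is its tensor product over $W$ with the holonomic right module $W/\sum_e\partial_{\alpha_e}\alpha_eW$. A tensor product of two holonomic modules over $W$ is finite-dimensional.

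Finally, Tarasov's dimensional recurrence gives $\cM_{D-2}\subseteq\cM_D$. The two spaces have the same finite dimension, because the substitution $\eps\to\eps-1$ maps a basis of one to a basis of the other. They are therefore equal. All the spaces $\cM_{D_0-2\eps}$ thus coincide, and since they contain the generators of $\cM$, they equal $\cM$.

\end{document}
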